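\documentclass[11pt, reqno]{amsart}

\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[colorlinks=true, urlcolor=blue, linkcolor=blue, citecolor=magenta]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{thmA}{Theorem A}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}

\title[Alexandrov-Fenchel type inequalities: a short proof]{A short proof of the Alexandrov-Fenchel type inequalities with convex weight}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the sharp weighted Alexandrov-Fenchel inequalities of Kwong and Wei for star-shaped, $k$-convex hypersurfaces in Euclidean space, including the equality case. Along the inverse curvature flow, the rescaled squared distance is a subsolution of a linear parabolic equation, and every nonnegative subsolution has non-increasing integral against the rescaled $k$th curvature measure. The weight then enters only through the chain rule. The same argument applies to the larger class of weights that are convex and non-decreasing in the distance itself.
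\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The Alexandrov-Fenchel inequalities compare the curvature integrals of a closed hypersurface with each other and with the enclosed volume. In their weighted versions, the curvature is multiplied by a function of the distance to a fixed point. Kwong and Wei \cite{KW24} showed that any positive, non-decreasing, convex function of the squared distance can serve as the weight. The purpose of this paper is to give a simpler proof of their theorem, in which each of these three conditions is used in an evident way.

We first fix the terminology. Let $\Omega\subset\mathbb{R}^n$, $n\geq 2$, be a smooth bounded domain with boundary $\Sigma$, position vector $X$ and outward unit normal $\nu$. Write $\sigma_m$ for the $m$th elementary symmetric polynomial of the principal curvatures $\kappa_1,\cdots,\kappa_{n-1}$. The quermassintegrals of $\Omega$ are
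\[
W_{-1}(\Omega)=|\Omega|,\qquad W_m(\Omega)=\int_\Sigma\sigma_m\,d\mu,\quad m=0,\cdots,n-1.
\]
We call $\Sigma$ \emph{$k$-convex} if $\sigma_1,\cdots,\sigma_k>0$, and \emph{star-shaped} if $\langle X-p,\nu\rangle>0$ on $\Sigma$ for some point $p$. We put $r=|X|$, $\Phi=r^2/2$ and $\omega_{n-1}=|\mathbb{S}^{n-1}|$. The point $p$ need not be the origin, and the origin need not lie in $\Omega$.

Among convex domains with a given value of $W_\ell$, balls minimize $W_k$ for $k>\ell$; see \cite{Sch14}. Guan and Li \cite{GL09} extended this to star-shaped, $k$-convex domains by means of the inverse curvature flow of Gerhardt \cite{Ge90} and Urbas \cite{Ur90}.

\subsection{Weights convex in the squared distance}
The weighted theory began with the inequality $\int_\Sigma r^2\sigma_1\,d\mu\geq n(n-1)|\Omega|$ of Kwong and Miao \cite{KM14}. Work of Kwong and Miao, Gir\~ao and Rodrigues, Wei and Zhou, and Wu led to the following result for power weights.

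\begin{thmA}[\cite{KM15,GR20,WZ23,Wu24}]
Let $1\leq k\leq n-1$, $-1\leq \ell\leq k-1$ and $q\geq 2$. Among smooth, star-shaped, $k$-convex domains with a given value of $W_\ell$, the ball centered at the origin is the unique minimizer of $\int_\Sigma r^q\sigma_k\,d\mu$.
\end{thmA}

The theorem that we reprove is the following.

\begin{theorem}[{Kwong-Wei \cite[Theorem 1.1]{KW24}}]\label{s1.main}
Let $1\leq k\leq n-1$ and $-1\leq\ell\leq k-1$, and let $\Sigma=\partial\Omega\subset\mathbb{R}^n$ be smooth, closed, star-shaped and $k$-convex. Let $g:[0,\infty)\to[0,\infty)$ be $C^2$, non-decreasing and convex. Then
\begin{equation}\label{s1.ineq}
\int_\Sigma g(\Phi)\sigma_k\,d\mu\geq\chi\circ\xi^{-1}\big(W_\ell(\Omega)\big),
\end{equation}
where
\[
\chi(R)=\binom{n-1}{k}\omega_{n-1}\,g\Big(\frac{R^2}{2}\Big)R^{n-1-k},\qquad
\xi(R)=\binom{n-1}{\ell}\omega_{n-1}R^{n-1-\ell}.
\]
When $g$ is strictly increasing or strictly convex, the balls centered at the origin are exactly the domains that give equality.
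\end{theorem}

Here $\binom{n-1}{-1}:=\frac1n$, so that $\xi(R)$ is always the value of $W_\ell$ on a ball of radius $R$. (The value $\frac1{n-1}$ printed in \cite{KW24} gives a weaker inequality.) The Minkowski type inequalities in space forms that are also proved in \cite{KW24} are separate results, and we do not treat them.

The proof in \cite{KW24}, which follows the method of Wu \cite{Wu24}, differentiates the weighted integral along the normalized inverse curvature flow and splits the derivative into five integrals. These are estimated and recombined using the divergence identities for $T_{k-2}\nabla\Phi$, $T_{k-1}\nabla\Phi$ and $T_k\nabla\Phi$, where $T_m$ is the $m$th Newton tensor, together with the recursion between $T_{k-1}$ and $T_k$ and the formula for the gradient of the support function. Wu \cite{Wu25} later carried out computations of this kind in curved space forms. Xu \cite{Xu26} has recently treated other weighted curvature integrals without a flow, by reduction to mixed volumes, but under convexity assumptions.

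We use the same flow and the same monotone quantity as \cite{KW24}, and replace the computation by two facts that do not involve $g$. Let $\mathcal{L}$ be the second order part of the linearized speed, and call $f$ a \emph{subsolution} if $(\partial_t-\mathcal{L})f\leq0$.
\begin{enumerate}
\item If $f$ is a nonnegative subsolution, then $e^{-(n-1-k)t}\int_{\Sigma_t}f\sigma_k\,d\mu_t$ is non-increasing (Lemma \ref{s3.lem-dual}).
\item The function $e^{-2t}\Phi$ is a subsolution (Lemma \ref{s3.lem-sub}).
\end{enumerate}
A non-decreasing convex function of a subsolution is again a subsolution, so the monotonicity follows at once. None of the identities listed in the previous paragraph is needed. The only deep input is the convergence theorem of Gerhardt and Urbas, which is also the input of \cite{KW24} and says nothing about weights. For $\ell=-1$ we use the isoperimetric inequality where \cite{KW24} uses the Heintze-Karcher inequality.

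Integrating subsolutions against a measure that satisfies the adjoint inequality is a familiar device in mean curvature flow, where it appears in Huisken's monotonicity formula \cite{Hu90} and its weighted form \cite{EH89}. Our observation is that the $k$th curvature measure plays this role for the inverse curvature flow. The tensor in \eqref{s2.a} below also occurs in the last step of the computation in \cite{KW24}, and the monotonicity of the unweighted integrals is the argument of Guan and Li \cite{GL09}.

\subsection{Weights convex in the distance}
The function $e^{-t}r$ is a subsolution as well, and this gives a more general inequality.

\begin{theorem}\label{s1.ext}
Let $\Sigma$, $k$, $\ell$ and $\xi$ be as in Theorem \ref{s1.main}, and put $\rho=\xi^{-1}(W_\ell(\Omega))$. For every non-decreasing convex function $w:[0,\infty)\to[0,\infty)$,
\begin{equation}\label{s1.ineq2}
\int_\Sigma w(r)\sigma_k\,d\mu\geq\binom{n-1}{k}\omega_{n-1}\,w(\rho)\rho^{n-1-k}.
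\end{equation}
\end{theorem}

The choice $w(r)=g(r^2/2)$ gives \eqref{s1.ineq}, and the choice $w(r)=r^q$ gives the inequality of Theorem A for all $q\geq1$. Theorem \ref{s1.ext} is proved in Section \ref{sec.4} and is not used in the proof of Theorem \ref{s1.main}.

\section{Preliminaries}

This section recalls the standard facts about curvature functions and the inverse curvature flow that we need. We compute in orthonormal frames and sum over repeated indices $i,j$.

\subsection{Hypersurfaces in Euclidean space}
Let $h_{ij}$ be the second fundamental form of $\Sigma$ and $u=\langle X,\nu\rangle$. The gradient $\nabla\Phi$ on $\Sigma$ is the tangential part of $X$, and
\begin{equation}\label{s2.hess}
\nabla_i\nabla_j\Phi=\delta_{ij}-uh_{ij}.
\end{equation}
Put $H_m=\binom{n-1}{m}^{-1}\sigma_m$ for $0\leq m\leq n-1$, and $H_{-1}=H_n=0$. The symmetric tensor $\dot H_m^{ij}=\partial H_m/\partial h_{ij}$ is divergence free by the Codazzi equation, and (see \cite{Re73})
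\begin{equation}\label{s2.tr}
\begin{gathered}
\dot H_m^{ij}\delta_{ij}=mH_{m-1},\qquad \dot H_m^{ij}h_{ij}=mH_m,\\
\dot H_m^{ij}(h^2)_{ij}=(n-1)H_1H_m-(n-1-m)H_{m+1}.
\end{gathered}
\end{equation}
Newton's inequalities $H_{m-1}H_{m+1}\leq H_m^2$ hold for arbitrary real $\kappa_i$; see \cite[\S 2.22]{HLP52}. On a $k$-convex hypersurface, they show that the positive function $F=H_{k-1}/H_k$ satisfies
\begin{equation}\label{s2.newton}
FH_{k+1}\leq H_k,\qquad FH_{m+1}\geq H_m\quad\text{for } -1\leq m\leq k-1.
\end{equation}
Define $a^{ij}=-\partial F/\partial h_{ij}$. Differentiating $FH_k=H_{k-1}$ with respect to $h_{ij}$ gives
\begin{equation}\label{s2.a}
H_k\,a^{ij}=F\dot H_k^{ij}-\dot H_{k-1}^{ij}.
\end{equation}
The following properties are well known, and we include the proof.

\begin{lemma}\label{s2.lem-a}
On a $k$-convex hypersurface, $(a^{ij})$ is positive semidefinite, $a^{ij}h_{ij}=F$ and $a^{ij}\delta_{ij}\geq F^2$.
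\end{lemma}

\begin{proof}
In a principal frame, $(a^{ij})$ is diagonal with entries $-\partial F/\partial\kappa_i$. Fix $i$ and let $s_m$ be the elementary symmetric polynomials of the remaining curvatures, so that $\sigma_m=s_m+\kappa_is_{m-1}$. Then
\[
-\frac{\partial}{\partial\kappa_i}\frac{\sigma_{k-1}}{\sigma_k}=\frac{s_{k-1}^2-s_{k-2}s_k}{\sigma_k^2}\geq0
\]
by Newton's inequality. The identity $a^{ij}h_{ij}=F$ holds because $F$ is homogeneous of degree $-1$. Finally, \eqref{s2.tr}--\eqref{s2.a} give
\[
H_k\,a^{ij}\delta_{ij}=kFH_{k-1}-(k-1)H_{k-2}\geq FH_{k-1}=F^2H_k.\qedhere
\]
\end{proof}

\subsection{The inverse curvature flow}
We evolve $\Sigma_0=\Sigma$ by
\begin{equation}\label{s2.flow}
\partial_tX=F\nu,\qquad F=\frac{H_{k-1}}{H_k}.
\end{equation}

\begin{theorem}[Gerhardt \cite{Ge90}, Urbas \cite{Ur90}]\label{s2.GU}
If $\Sigma$ is smooth, closed, star-shaped and $k$-convex, then \eqref{s2.flow} has a smooth $k$-convex solution $\Sigma_t$ for all $t\geq0$. As $t\to\infty$, the hypersurfaces $e^{-t}\Sigma_t$ converge smoothly to a sphere of some radius $R>0$ centered at the origin.
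\end{theorem}

This is usually stated with the star center $p$ at the origin. The general case follows because a translation of $\Sigma$ by $p$ moves $e^{-t}\Sigma_t$ by $e^{-t}p\to0$. For $n=2$ the theorem is elementary: the support function of the convex curve $e^{-t}\Sigma_t$, as a function of the normal angle, solves the heat equation on the circle.

The standard variation formulas (see \cite[Theorem 3-15]{And94}) are
\[
\partial_td\mu_t=(n-1)H_1F\,d\mu_t,\qquad \partial_th_i^j=-\nabla^j\nabla_iF-F(h^2)_i^j.
\]
With the last identity in \eqref{s2.tr}, they give
\begin{equation}\label{s2.evol}
\partial_t(H_m\,d\mu_t)=\Big((n-1-m)FH_{m+1}-\dot H_m^{ij}\nabla_i\nabla_jF\Big)d\mu_t,\qquad 0\leq m\leq n-1.
\end{equation}

\section{Weights convex in the squared distance}\label{sec.3}

In this section we prove Theorem \ref{s1.main}. Let $\Sigma_t$ and $R$ be given by Theorem \ref{s2.GU}, and put $\mathcal{L}=a^{ij}\nabla_i\nabla_j$.

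\begin{lemma}\label{s3.lem-dual}
For every $C^2$ function $f\geq0$ on $\Sigma\times[0,\infty)$,
\[
\frac{d}{dt}\left(e^{-(n-1-k)t}\int_{\Sigma_t}fH_k\,d\mu_t\right)\leq e^{-(n-1-k)t}\int_{\Sigma_t}(\partial_tf-\mathcal{L}f)H_k\,d\mu_t.
\]
\end{lemma}

\begin{proof}
Since $\dot H_k^{ij}$ and $\dot H_{k-1}^{ij}$ are divergence free, integration by parts and \eqref{s2.a} give
\[
\int_{\Sigma_t}f\dot H_k^{ij}\nabla_i\nabla_jF\,d\mu_t
=\int_{\Sigma_t}\big(F\dot H_k^{ij}-\dot H_{k-1}^{ij}\big)\nabla_i\nabla_jf\,d\mu_t
=\int_{\Sigma_t}(\mathcal{L}f)H_k\,d\mu_t.
\]
Hence, by \eqref{s2.evol},
\[
\frac{d}{dt}\int_{\Sigma_t}fH_k\,d\mu_t=\int_{\Sigma_t}(\partial_tf-\mathcal{L}f)H_k\,d\mu_t+(n-1-k)\int_{\Sigma_t}fFH_{k+1}\,d\mu_t.
\]
The lemma follows because $f\geq0$ and $FH_{k+1}\leq H_k$.
\end{proof}

\begin{lemma}\label{s3.lem-sub}
The function $\psi=e^{-2t}\Phi$ satisfies $(\partial_t-\mathcal{L})\psi\leq-e^{-2t}|X-F\nu|^2$.
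\end{lemma}

\begin{proof}
We have $\partial_t\Phi=uF$, while $\mathcal{L}\Phi\geq F^2-uF$ by \eqref{s2.hess} and Lemma \ref{s2.lem-a}. Thus
\[
(\partial_t-\mathcal{L})\Phi\leq2uF-F^2=2\Phi-|X-F\nu|^2.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{s1.main}]
Since $g'\geq0$, $g''\geq0$ and $(a^{ij})\geq0$, the chain rule and Lemma \ref{s3.lem-sub} give
\[
(\partial_t-\mathcal{L})g(\psi)=g'(\psi)(\partial_t-\mathcal{L})\psi-g''(\psi)a^{ij}\nabla_i\psi\nabla_j\psi\leq-e^{-2t}g'(\psi)|X-F\nu|^2.
\]
By Lemma \ref{s3.lem-dual} with $f=g(\psi)\geq0$, the quantity
\[
Q(t)=\int_{e^{-t}\Sigma_t}g(\Phi)\sigma_k\,d\mu=e^{-(n-1-k)t}\int_{\Sigma_t}g(\psi)\sigma_k\,d\mu_t
\]
therefore satisfies
\begin{equation}\label{s3.mono}
Q'(t)\leq-e^{-(n+1-k)t}\int_{\Sigma_t}g'(\psi)|X-F\nu|^2\sigma_k\,d\mu_t\leq0.
\end{equation}
Theorem \ref{s2.GU} gives $Q(t)\to\chi(R)$, so $Q(0)\geq\chi(R)$.

Next we compare $R$ with $W_\ell(\Omega)$. For $0\leq\ell\leq k-1$, \eqref{s2.evol} and \eqref{s2.newton} give
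\[
\frac{d}{dt}\int_{\Sigma_t}H_\ell\,d\mu_t=(n-1-\ell)\int_{\Sigma_t}FH_{\ell+1}\,d\mu_t\geq(n-1-\ell)\int_{\Sigma_t}H_\ell\,d\mu_t.
\]
Hence $\int_{e^{-t}\Sigma_t}\sigma_\ell\,d\mu$ is non-decreasing, and letting $t\to\infty$ we obtain
\begin{equation}\label{s3.W}
W_\ell(\Omega)\leq\xi(R).
\end{equation}
In particular $|\Sigma|\leq\omega_{n-1}R^{n-1}$, so \eqref{s3.W} also holds for $\ell=-1$ by the isoperimetric inequality. As $\chi$ is non-decreasing and $\xi$ is strictly increasing,
\[
Q(0)\geq\chi(R)\geq\chi\circ\xi^{-1}\big(W_\ell(\Omega)\big),
\]
which is \eqref{s1.ineq}.

Balls centered at the origin give equality by the definition of $\chi$ and $\xi$. Conversely, suppose that equality holds and that $g$ is strictly increasing or strictly convex. Then $g'>0$ on $(0,\infty)$, since $g'(s)=0$ would make $g$ constant on $[0,s]$. Equality forces $Q$ to be constant, so \eqref{s3.mono} at $t=0$ shows that $X=F\nu$ at each point of $\Sigma$ where $X\neq0$. Thus the tangential part $\nabla\Phi$ of $X$ vanishes on all of $\Sigma$. A star-shaped hypersurface is connected, so $\Phi$ is constant and $\Sigma$ is a sphere centered at the origin.
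\end{proof}

\section{Weights convex in the distance}\label{sec.4}

To prove Theorem \ref{s1.ext}, we only need a substitute for Lemma \ref{s3.lem-sub}.

\begin{lemma}\label{s4.lem}
Along the flow \eqref{s2.flow}, we have $(\partial_t-\mathcal{L})(e^{-t}r)\leq0$ wherever $r>0$.
\end{lemma}

\begin{proof}
Put $\tau=u/r$, so that $\partial_tr=\tau F$ and $|\nabla r|^2=1-\tau^2$. By \eqref{s2.hess},
\[
r\nabla_i\nabla_jr=\delta_{ij}-\nabla_ir\nabla_jr-uh_{ij}\geq\tau^2\delta_{ij}-uh_{ij}
\]
as quadratic forms. Lemma \ref{s2.lem-a} gives $\mathcal{L}r\geq\tau^2F^2/r-\tau F$, and hence
\[
(\partial_t-\mathcal{L})r\leq2\tau F-\frac{\tau^2F^2}{r}=r-\frac{(r-\tau F)^2}{r}\leq r.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{s1.ext}]
Suppose first that $w$ is smooth and constant near $0$. Then $f=w(e^{-t}r)$ is smooth, and it is a nonnegative subsolution by Lemma \ref{s4.lem} and the chain rule. By Lemma \ref{s3.lem-dual}, the integral $\int_{e^{-t}\Sigma_t}w(r)\sigma_k\,d\mu$ is non-increasing, so
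\[
\int_\Sigma w(r)\sigma_k\,d\mu\geq\binom{n-1}{k}\omega_{n-1}\,w(R)R^{n-1-k}.
\]
Since $R\geq\rho$ by \eqref{s3.W}, this proves \eqref{s1.ineq2}.

For general $w$, set $w(s)=w(0)$ for $s<0$. The extension is convex on $\mathbb{R}$, hence continuous. Mollify $w(\,\cdot-2\varepsilon)$ with a nonnegative kernel supported in $[-\varepsilon,\varepsilon]$. The resulting functions are smooth, nonnegative, non-decreasing, convex and constant near $0$, and they converge to $w$ locally uniformly as $\varepsilon\to0$. So \eqref{s1.ineq2} passes to the limit.
\end{proof}

\begin{remark}
Star-shapedness was used only to obtain the conclusion of Theorem \ref{s2.GU} and the connectedness of $\Sigma$. Both theorems therefore hold for every connected $k$-convex hypersurface whose flow has the behavior described there. Li \cite{Li26} has recently established this behavior for $k$-convex spiral-star-shaped hypersurfaces.
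\end{remark}

\end{document}
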